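\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Complex roots of Fekete polynomials]{The distribution of the complex roots of Fekete polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
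Let $f_p$ be the polynomial whose coefficients are the Legendre symbols modulo a prime $p$. Conrey, Granville, Poonen and Soundararajan asked how its roots are distributed in the complex plane. We prove that the number of roots in every sector is the expected one up to an error $O(p^{3/8+\eps})$, a power saving over the bound $O(\sqrt{p\log p})$ given by the Erd\H{o}s--Tur\'an inequality. We also find the limits of all correlations of the roots at scale $1/p$, and the limiting law of their distances to the unit circle. The main step shows that a finite bounded integer sequence with a spectral gap has its Fourier transform concentrated near rationals of small denominator.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
For an odd prime $p$, let $\chi$ be the Legendre symbol modulo $p$ and let
\begin{equation}\label{eq:fekete}
f_p(z)=\sum_{n=1}^{p-1}\chi(n)\,z^n
\end{equation}
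be the Fekete polynomial. Its real roots have long been studied because of their connection with real zeros of $L(s,\chi)$. Conrey, Granville, Poonen and Soundararajan~\cite{CGPS} proved that the proportion of roots on the unit circle tends to a constant $\kappa_0\in(0.500668,0.500813)$, and raised the problem of understanding the distribution of the whole set of roots in the plane.

Write $e(t)=e^{2\pi i t}$, and let $N_p(\alpha,\beta)$ be the number of roots of the form $re(t)$ with $r>0$ and $\alpha\le t<\beta$. Roots are always counted with multiplicity. As recorded in~\cite[(1.4)]{CGPS}, the Erd\H{o}s--Tur\'an inequality~\cite{ET} gives
\begin{equation}\label{eq:ET}
N_p(\alpha,\beta)=(\beta-\alpha)\,p+O\big(\sqrt{p\log p}\,\big)\,.
\end{equation}
There are two obstacles to going below $\sqrt p$. A polynomial of degree $n$ with coefficients $\pm1$ can have $c\sqrt n$ roots on a single ray~\cite{JN}, so one must use the arithmetic of $\chi$. Moreover, Weil's bound controls the sign patterns of $\chi$ only on intervals longer than $\sqrt p$.

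\subsection{Equidistribution result}
Our main result passes the square-root threshold for every prime and every sector.

\begin{theorem}\label{thm:main}
For every $\eps>0$, every odd prime $p$ and all $0\le\alpha<\beta\le1$ we have
\[
N_p(\alpha,\beta)=(\beta-\alpha)\,p+O_\eps\big(p^{3/8+\eps}\big)\,.
\]
\end{theorem}
\noindent
In particular, the roots equidistribute in all sectors of angle at least $p^{-5/8+\eps}$. We do not expect the exponent $3/8$ to be optimal.

\subsection{\texorpdfstring{$k$}{k}-point measures and the radial law}
At the scale of individual roots, we look at $f_p$ from a randomly chosen $p$th root of unity. Let $I_p$ be any interval of integers with $\sqrt p\log^4p\le|I_p|\le p$, let $\ell$ be uniform on $I_p$, and set
\begin{equation}\label{eq:Gp}
G_p(z)=\frac{e^{-\pi i z}}{\tau}\,f_p\Big(e\Big(\frac{\ell+z}{p}\Big)\Big)\,,
\end{equation}
where $\tau=f_p(e(1/p))$ is the Gauss sum. The limiting object is the random entire function
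\begin{equation}\label{eq:G}
G(z)=\frac{\sin\pi z}{\pi}\sum_{j\in\Z}\frac{\xi_j}{z-j}\,,
\end{equation}
where the $\xi_j$ are independent uniform signs. For an entire function $g\not\equiv0$ with zeros $z_1,z_2,\dots$, listed with multiplicity, and for $\Phi:\C^k\to\R$, put
\[
\Sigma_\Phi(g)=\sum_{i_1,\dots,i_k\ \text{distinct}}\Phi(z_{i_1},\dots,z_{i_k})\,.
\]
When $g$ is random, $\E\,\Sigma_\Phi(g)$ is the integral of $\Phi$ against the $k$-point measure of its zeros.

\begin{theorem}\label{thm:local}
Let $k\ge1$ and let $\Phi:\C^k\to\R$ be continuous and compactly supported. Then
\[
\lim_{p\to\infty}\E\,\Sigma_\Phi(G_p)=\E\,\Sigma_\Phi(G)\,.
\]
\end{theorem}
\noindent
For a Borel set $E\subset\R$, let $\nu(E)$ be the expected number of zeros of $G$ in $[0,1)+iE$. This measure describes the moduli of the roots.

\begin{corollary}\label{cor:radial}
The measure $\nu$ is a symmetric probability measure with $\nu(\{0\})=\kappa_0$, and
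\[
\frac1p\sum_{z\neq0\,:\,f_p(z)=0}\delta_{\frac{p}{2\pi}\log|z|}\xrightarrow{\ p\to\infty\ }\nu
\]
weakly. Furthermore, all but $o(p)$ of the roots of $f_p$ are simple.
\end{corollary}

\subsection{Previous results and other related works}
As far as we know, \eqref{eq:ET} has not been improved before. For real roots, Borwein, Erd\'elyi and K\'os~\cite{BEK} proved the general bound $O(\sqrt p)$, and Klurman, Lamzouri and Munsch~\cite{KLM2} went below the square root for a large family of discriminants. Theorem~\ref{thm:main} treats all directions alike and is not tailored to the real axis.

As in~\cite{KLM2}, and following an idea of Littlewood and Offord, we reduce the counting of roots to showing that $f_p$ is not too small at suitable places. In~\cite{KLM2} this is done by averaging over the discriminant. Here the prime is fixed, and we argue by contradiction in three steps. First, if $f_p$ is exponentially small on an arc inside the disk, then a block of consecutive values of $\chi$ has a gap in its spectrum. Second, since these values are integers, the Fourier transform of the block must live on a thin set of major arcs. Third, a character sum estimate shows that the major arcs carry only a small part of the $L^2$ norm.

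The second step is the main new ingredient. It is a finite analogue of the periodicity of finitely valued sequences with a spectral gap, which goes back to Szeg\H{o} and Helson; see Borichev, Sodin and Weiss~\cite{BSW}. Its proof uses the small integer polynomials of Hilbert and Fekete~\cite{Fekete}, Hankel determinants as in the P\'olya--Carlson theorem, and the standard discretization of a logarithmic potential (see e.g.~\cite{Totik}). The third step is Burgess's method~\cite{Burgess}, in a mean-value form close to those of Heath-Brown~\cite{HB} and Shao~\cite{Shao}.

For real $z$, the series in~\eqref{eq:G} already appears in~\cite{CGPS}. Klurman, Lamzouri and Munsch~\cite{KLM1} proved convergence to it as a process on the unit circle, and used this to find the Mahler measure of $f_p$. Theorem~\ref{thm:local} and Corollary~\ref{cor:radial} also account for the roots off the circle, which are nearly half of all roots. We pass from convergence of entire functions to convergence of $k$-point measures by Hurwitz's theorem and Jensen's bound, as Michelen and Yakir~\cite{MY} do for Kac polynomials.

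\section{Proof of Theorem~\ref{thm:main}}
\noindent
Fix $\eps\in(0,1/8)$ and put
\[
m=p^{3/8+\eps}\,,\qquad \delta=\eps/5\,.
\]
Throughout, $p$ is large in terms of $\eps$, and implied constants may depend on $\eps$. We write $\T$ for the unit circle, $\varphi$ for Euler's function and $\|\alpha\|$ for the distance from $\alpha$ to $\Z$. Set $F(w)=f_p(e(w/p))$. Then
\begin{equation}\label{eq:F}
F(k)=\tau\chi(k)\ \ (k\in\Z)\,,\qquad |\tau|=\sqrt p\,,\qquad F(\overline w)=\chi(-1)\,e(\overline w)\,\overline{F(w)}\,.
\end{equation}
Also $|F(w)|\le p$ when $\Im w\ge0$, and $|F(w)|\le pe^{2\pi|\Im w|}$ everywhere. Theorem~\ref{thm:main} will follow from the argument principle and the next lower bound.

\begin{lemma}\label{lem:lower}
For all $x\in\R$ and $m\le Y\le p$ we have $\displaystyle\max_{|u-x|\le Y/2}|F(u+iY)|>p\,e^{-m}$.
\end{lemma}
\noindent
The next three subsections carry out the three steps described above.

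\subsection{Small values force a spectral gap}
For a polynomial $R(z)=\sum_kR_kz^k$ and $0\le\theta\le1/2$, let
\[
\|R\|_\theta=\max_{\theta\le|t|\le\pi}|R(e^{it})|\,.
\]
Given $0<\theta\le 1/2$ and $K\le p$, we say that a sequence $a(0),\dots,a(K)$ has \emph{gap $\theta$} if
\begin{equation}\label{eq:gap}
\Big|\sum_kR_k\,a(k)\Big|\le p^2\,\|R\|_\theta\qquad\text{for all }R\in\C[z]\text{ with }\deg R\le K\,.
\end{equation}

\begin{lemma}\label{lem:gap}
Let $m\le Y\le p$, and suppose that $|F(u+iY)|\le pe^{-m}$ whenever $|u-x|\le Y/2$. Put
\[
c_0=\frac1{32\cdot144}\,,\qquad\theta=\frac m{32Y}\,,\qquad K=\lfloor c_0Y\rfloor\,,\qquad k_0=\lfloor x\rfloor\,.
\]
Then the sequence $\chi(k_0),\dots,\chi(k_0+K)$ has gap $\theta$.
\end{lemma}
\noindent
We first record some bounds for the Chebyshev polynomials $C_n$, defined by $C_n(\cos t)=\cos nt$. Let $\rho=\cos(\theta/2)$. Since $\cosh(\theta/4)\le\cos(\theta/4)/\rho\le1/\rho\le\cosh\theta$, we have $C_n(1/\rho)\le e^{n\theta}$ and
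\begin{equation}\label{eq:cheb}
\begin{aligned}
\big|C_n\big(\rho^{-1}\cos(t/2)\big)\big|&\le1&&\text{for }\theta\le|t|\le\pi\,,\\
C_n\big(\rho^{-1}\cos(t/2)\big)&\ge\cosh(n\theta/4)&&\text{for }|t|\le\theta/2\,.
\end{aligned}
\end{equation}
If $\deg R\le K$, then $|R(e^{it})|^2+|R(e^{-it})|^2$ is an even polynomial of degree at most $2K$ in $\cos(t/2)$, bounded by $2\|R\|_\theta^2$ on $[-\rho,\rho]$. The extremal growth property of $C_{2K}$ therefore gives
\begin{equation}\label{eq:remez}
\|R\|_0\le2e^{K\theta}\,\|R\|_\theta\,.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Write $w=u+iv$. On the rectangle $|u-x|\le Y/2$, $0\le v\le Y$, the maximum principle gives
\[
\log\frac{|F(w)|}p\le-m\,\cos\Big(\frac{\pi(u-x)}Y\Big)\,\frac{\sinh(\pi v/Y)}{\sinh\pi}\,,
\]
since the right-hand side is harmonic and the inequality holds on the boundary. As $\pi/(2\sinh\pi)>1/8$, we get $|F(w)|\le pe^{-4\theta v}$ for $|u-x|\le Y/3$ and $0\le v\le Y$.

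Let $g(w)=F(w)/(1-e(w))$. By~\eqref{eq:F}, the residue of $g$ at $k\in\Z$ is $-\tau\chi(k)/(2\pi i)$, and $|g(\overline w)|=|g(w)|$. Choose $u_-<x<u_+$ in $\Z+\frac12$ with $Y/3-1\le|u_\pm-x|\le Y/3$, and let $\mathcal R=[u_-,u_+]+i[-Y,Y]$. On the upper half of $\partial\mathcal R$ we have $|1-e(w)|\ge1/2$. Hence $|g(w)|\le2pe^{-4\theta|v|}$ on all of $\partial\mathcal R$.

Put $\lambda=\theta/Y$. For real $c,t$ with $|c-x|\le Y/6$ and $|t|\le\theta$, and for $w\in\partial\mathcal R$, it follows that
\[
\big|g(w)\,e^{-\lambda(w-c)^2+itw}\big|\le2p\,e^{-\lambda(u-c)^2-2\theta|v|}\le2p\,e^{-c_0m}\,,
\]
because either $|v|=Y$ or $|u-c|\ge Y/12$. The residue theorem gives
\begin{equation}\label{eq:packet}
\sum_{u_-<k<u_+}\chi(k)\,e^{-\lambda(k-c)^2}e^{itk}\ll Y\sqrt p\,e^{-c_0m}\,.
\end{equation}
Now define
\[
W(k)=\sqrt{\frac\lambda\pi}\int_{x-Y/6}^{x+Y/6}e^{-\lambda(k-c)^2}\dd c\,,\qquad X(t)=\sum_{u_-<k<u_+}\chi(k)W(k)e^{itk}\,.
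\]
Then $0\le W\le1$, so $|X|\le p$. Also $1-W(k)\le2e^{-c_0m}$ for $|k-x|\le Y/12$. Integrating~\eqref{eq:packet} in $c$ and using $\sqrt\lambda\,Y\le\sqrt p$, we get $X(t)\ll p^2e^{-c_0m}$ for $|t|\le\theta$. Thus, if $\deg R\le K$,
\begin{align*}
\Big|\sum_kR_k\,\chi(k_0+k)\Big|&\le\Big|\frac1{2\pi}\int_{-\pi}^\pi X(t)\,e^{-ik_0t}R(e^{-it})\dd t\Big|+2(K+1)e^{-c_0m}\|R\|_0\\
&\le p\,\|R\|_\theta+O\big(p^2e^{-c_0m}\|R\|_0\big)\,.
\end{align*}
Since $K\theta\le c_0m/32$, the bound~\eqref{eq:remez} shows that this is at most $p^2\|R\|_\theta$.
\end{proof}

\subsection{Integer sequences with a spectral gap}
Fix a smooth function $\psi:\R\to[0,1]$ which is supported in $[1/3,2/3]$ and not identically zero. For a sequence $a(0),\dots,a(K)$, and for $B,H\ge1$, define
\begin{equation}\label{eq:S}
\begin{aligned}
S(\alpha)&=\sum_ka(k)\,\psi(k/K)\,e(k\alpha)\,,\\
\mathfrak M(B,H)&=\big\{\alpha\in[0,1]\,:\,\|b\alpha\|\le1/H\text{ for some integer }1\le b\le B\big\}\,.
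\end{aligned}
\end{equation}

\begin{lemma}\label{lem:structure}
Suppose that $a(0),\dots,a(K)\in\{0,\pm1\}$ has gap $\theta$. Put
\[
B=\lceil p^{2\delta}/\theta\rceil\,,\qquad H=\frac K{Bp^\delta}\,,
\]
and assume that $H\ge Bp^\delta$. Then $|S(\alpha)|\le1$ for all $\alpha\in[0,1]\setminus\mathfrak M(B,H)$.
\end{lemma}
\noindent
We keep these assumptions for the rest of the subsection, and note that
\begin{equation}\label{eq:sizes}
B^2\le Kp^{-2\delta}\,,\qquad BH=Kp^{-\delta}\,,\qquad\theta^2K\ge p^{4\delta}\,.
\end{equation}
Let $T$ be the shift on sequences, $Tu(k)=u(k+1)$. The proof consists of finding a recurrence for $a$, making it explicit, and then using it as a Fourier multiplier.

\begin{claim}\label{claim:recurrence}
There are a sequence $u:\Z\to\Q$ which agrees with $a$ on $[0,K]$, and $P\in\Z[z]$ with $P(0)\ne0$ and $\deg P\le B^2$, such that $P(T)u=0$.
\end{claim}
\begin{proof}
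Let $L=\lceil80\,\theta^{-2}\log p\rceil\le B^2$. Put $Q_0=1$ and, for $j\ge1$,
\[
Q_j(z)=2\rho^jz^{j/2}\,C_j\Big(\frac{z^{1/2}+z^{-1/2}}{2\rho}\Big)\,.
\]
Each $Q_j$ is a real monic polynomial of degree $j$, and $\|Q_j\|_\theta\le2\rho^j$ by~\eqref{eq:cheb}. If we write $P=\sum_{j=0}^Lc_jQ_j$, the $c_j$ are linear forms of determinant $1$ in the coefficients of $P$. By Minkowski's linear forms theorem, some nonzero $P\in\Z[z]$ has $|c_j|\le\rho^{L/2-j}$ for all $j$. Since $\rho\le e^{-\theta^2/8}$,
\[
\|P\|_\theta\le2(L+1)\rho^{L/2}\le2(L+1)p^{-5}<p^{-2}\,.
\]
After dividing by a power of $z$, we may assume $P(0)\neq0$. For $0\le k\le K-\deg P$, apply~\eqref{eq:gap} to $z^kP$. It shows that the integer $\sum_jP_j\,a(k+j)$ has modulus less than $1$, and so vanishes. We obtain $u$ by running this recurrence in both directions.
\end{proof}
\noindent
Let $v:\Z\to\Q$ be a nonzero sequence with $P(T)v=0$. The monic polynomial of least degree which annihilates $v$ is rational and divides $P$. We call its roots $\zeta_1,\dots,\zeta_s$, listed with multiplicity, the \emph{roots of $v$}. The sequences $v,Tv,\dots,T^{s-1}v$ form a basis of the solution space of this minimal recurrence. On that space, $T$ has eigenvalues $\zeta_1,\dots,\zeta_s$, and evaluation at $0,\dots,s-1$ is an isomorphism. Therefore $\det(v(i+j))_{0\le i,j<s}\ne0$, and for every $R\in\C[z]$,
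\begin{equation}\label{eq:hankel}
\det\big((R(T)v)(i+j)\big)_{0\le i,j<s}=\det\big(v(i+j)\big)_{0\le i,j<s}\ \prod_{i=1}^sR(\zeta_i)\,.
\end{equation}
We combine this identity with a lower bound for the absolute logarithmic Weil height $\hgt$.

\begin{fact}[Dobrowolski~\cite{Dob}]\label{fact:dob}
There is an absolute $c>0$ such that every nonzero algebraic number $\zeta$ of degree $d$ which is not a root of unity satisfies $d\,\hgt(\zeta)\ge c/\log^3(2d)$.
\end{fact}

\begin{claim}\label{claim:unity}
If $u\neq0$, then every root of $u$ is a root of unity of order at most $p^2$.
\end{claim}
\begin{proof}
Let $\zeta_1,\dots,\zeta_s$ be the roots of $u$, let $n=\lfloor K/2\rfloor$, and put
\[
E(z)=\det\big(z\,u(i+j)-u(i+j+n)\big)_{0\le i,j<s}\,.
\]
All the indices lie in $[0,K]$, so $E\in\Z[z]$ and $\|E\|_0\le(2s)^s$. By~\eqref{eq:hankel}, $E$ is nonzero and its roots are the $\zeta_i^n$. The sum of the heights of the roots of an integer polynomial is at most its logarithmic Mahler measure. Hence
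\[
n\sum_{i=1}^s\hgt(\zeta_i)\le\log\|E\|_0\le s\log(2s)\,,
\]
and~\eqref{eq:sizes} gives $\sum_i\hgt(\zeta_i)\ll p^{-2\delta}\log p$. The list of roots contains all conjugates of each $\zeta_i$, so Fact~\ref{fact:dob} shows that each $\zeta_i$ is a root of unity. Its order $b$ satisfies $\varphi(b)\le s$, and so $b\le2s^2\le p^2$.
\end{proof}
\noindent
We will show that $u$ is annihilated by the explicit polynomial
\[
P_B(z)=\prod_{j=1}^B(1-z^j)\,.
\]
A root of unity $\omega$ of order $b\le B$ is a root of $P_B$ of multiplicity $\mu_\omega=\lfloor B/b\rfloor$. We give it the radius $r_\omega=1/(bH)$, and define
\[
V(z)=\sum_\omega\mu_\omega\log\max\{|z-\omega|,r_\omega\}\,,
\]
where $\omega$ runs over the distinct roots of $P_B$. The polynomial $P_B$ is too large on $\T$ to be used in~\eqref{eq:gap}. The next claim flattens it.

\begin{claim}\label{claim:multiplier}
Let $N\ge1$ be an integer depending only on $\eps$. There is a random polynomial $A$ such that
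\[
\deg(P_B^NA)\ll BH\log p\qquad\text{and}\qquad\|P_B^NA\|_0\le p^3
\]
always hold, and $\E\log|A(z)|\ge-NV(z)$ for every $z\in\T$.
\end{claim}
\begin{proof}
Let $D_\omega$ be the disk with center $\omega$ and radius $r_\omega$. Distinct roots of unity of orders $b,b'$ are at distance at least $4/(bb')$, so these disks are disjoint. Let $\varrho$ be the measure which spreads mass $\mu_\omega$ uniformly on each $D_\omega$, and let $U(z)=\int\log|z-w|\dd\varrho(w)$. Averaging over circles centered at each $\omega$ shows that
\begin{equation}\label{eq:U}
\log|P_B|\le U\le V\,.
\end{equation}

We next move $\varrho$ onto $\T$. Let ${\rm d}\eta$ be normalized arc length, and for $\eta\in\T$ put
\[
\gamma(\eta)=\int\frac{\big|1-|w|^2\big|}{|\eta-w|^2}\dd\varrho(w)\,,\qquad\kappa=\int\log^+|w|\dd\varrho(w)\,.
\]
By Poisson's formula, $\int_\T\gamma\dd\eta=\deg P_B$ and
\begin{equation}\label{eq:sweep}
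\int_\T\log|z-\eta|\,\gamma(\eta)\dd\eta=U(z)-\kappa\qquad(z\in\T)\,.
\end{equation}
Here $0\le\kappa\le\sum_\omega\mu_\omega r_\omega\le(B/H)\sum_{b\le B}1/b=o(1)$. The integrand defining $\gamma$ is at most $3/|\eta-w|$, and $\mu_\omega\le BHr_\omega$. The arcs $D_\omega\cap\T$ are disjoint and have length at least $r_\omega\ge1/p$. Therefore
\[
\gamma(\eta)\ll BH\sum_\omega\frac{r_\omega}{r_\omega+|\eta-\omega|}\ll BH\int_\T\frac{{\rm d}\eta'}{p^{-1}+|\eta-\eta'|}\ll BH\log p\,.
\]

Choose an integer $n_0>N\sup\gamma$ with $n_0\ll BH\log p$. The measure ${\rm d}\sigma=(n_0-N\gamma)\dd\eta$ is positive and has integer mass $n=n_0-N\deg P_B$. Split $\T$ into $n$ arcs of $\sigma$-mass one. Choose a point $\eta_j$ in the $j$th arc according to $\sigma$, and let $A(z)=\prod_j(z-\eta_j)$. Then $\deg(P_B^NA)=n_0$. By~\eqref{eq:U} and~\eqref{eq:sweep}, for $z\in\T$,
\[
\E\log|A(z)|=\int_\T\log|z-\eta|\dd\sigma(\eta)=-NU(z)+N\kappa\ge-NV(z)\,.
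\]

For the upper bound, fix $z\in\T$ and let $h(\eta)=\log\max\{|z-\eta|,1/n_0\}$. The total variation of $h$ on $\T$ is $2\log(2n_0)$, and $\sigma$ has density at most $n_0$. Hence, for every choice of the points,
\[
\log|A(z)|\le\sum_jh(\eta_j)\le\int_\T h\dd\sigma+2\log(2n_0)\le-NU(z)+2\log n_0+O(1)\,.
\]
Since $n_0\le p$, this and~\eqref{eq:U} give $|P_B(z)^NA(z)|\le p^3$.
\end{proof}
\noindent
Write $\Av_b$ for the average over the roots of unity of order exactly $b$.

\begin{claim}\label{claim:average}
For all $1\le b\le p^2$ we have $\Av_bV\le\big(3-\delta\lfloor B/b\rfloor\big)\log p$.
\end{claim}
\begin{proof}
Let $\zeta$ have order $b$, and put $\mu=\lfloor B/b\rfloor$, which may be zero. Since $\log^+t\le t$,
\begin{equation}\label{eq:threeterms}
V(\zeta)\le-\mu\log(bH)+\sum_{\omega\ne\zeta}\mu_\omega\log|\zeta-\omega|+\sum_{\omega\ne\zeta}\frac{\mu_\omega r_\omega}{|\zeta-\omega|}\,.
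\end{equation}
The first sum is the limit of $\log|P_B(z)/(z-\zeta)^\mu|$ as $z\to\zeta$, so it equals
\[
\sum_{j\le B,\ b\mid j}\log j+\sum_{j\le B,\ b\nmid j}\log|1-\zeta^j|\,.
\]
If $b\nmid j$ then $1-\zeta^j$ is a nonzero algebraic integer, and so $\Av_b\log|1-\zeta^j|\ge0$. Also $\prod_{j=1}^{b-1}|1-\zeta^j|=b$. Extending the last range of summation to $\mu+1$ full periods, we see that the first sum in~\eqref{eq:threeterms} has average at most $\mu\log B+(\mu+1)\log b$.

For the second sum, note that $\mu_\omega r_\omega\le p^{-\delta}d^{-2}$ when $\omega$ has order $d$. Moreover,
\[
\sum_{\zeta^b=1}\ \sum_{\omega^d=1,\ \omega\ne\zeta}\frac1{|\zeta-\omega|}=\gcd(b,d)\sum_{\eta^{\operatorname{lcm}(b,d)}=1,\ \eta\ne1}\frac1{|1-\eta|}\ll bd\log p\,.
\]
So the second sum has average $\ll p^{-\delta}(b/\varphi(b))\log^2p=o(1)$. Altogether
\[
\Av_bV\le-\mu\log(H/B)+\log b+o(1)\,,
\]
and the claim follows from $H/B\ge p^\delta$.
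\end{proof}

\begin{claim}\label{claim:annihilate}
We have $P_B(T)u=0$.
\end{claim}
\begin{proof}
Suppose that $v=P_B(T)u$ is nonzero, and let $\zeta_1,\dots,\zeta_s$ be its roots. They are among the roots of $u$. By Claim~\ref{claim:unity} and the rationality of $v$, this list is a union of complete sets of roots of unity of exact order $b$, for various $b\le p^2$ and possibly with repetitions. By~\eqref{eq:sizes}, the values $v(0),\dots,v(2s-2)$ are integers. Hence $|\det(v(i+j))|\ge1$.

Let $n=\lfloor K/8\rfloor$, and define a polynomial $\Gamma$ of degree $2n$ by
\[
\Gamma(e^{it})=e^{int}\Big(1+C_n\big(\rho^{-1}\cos(t/2)\big)^2\Big)\,.
\]
Clearly $|\Gamma|\ge1$ on $\T$. By~\eqref{eq:cheb}, we have $\|\Gamma\|_\theta\le2$, and $|\Gamma(e^{it})|\ge e^{n\theta/4}$ for $|t|\le\theta/2$.

Take $A$ from Claim~\ref{claim:multiplier} with $N=1$, and let $R=A\Gamma$. For $0\le k\le2s-2$, the polynomial $z^kP_BR$ has degree at most $K$, so~\eqref{eq:gap} gives $|(R(T)v)(k)|\le2p^5$. By~\eqref{eq:hankel},
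\[
\prod_{i=1}^s|A(\zeta_i)\Gamma(\zeta_i)|\le(2sp^5)^s\le p^{7s}\,.
\]
Taking logarithms and expectations, we find some $b\le p^2$ with
\[
\Av_b\log|\Gamma|-\Av_bV\le7\log p\,.
\]
Claim~\ref{claim:average} turns this into
\begin{equation}\label{eq:contradiction}
\Av_b\log|\Gamma|+\delta\lfloor B/b\rfloor\log p\le10\log p\,.
\end{equation}
Both terms on the left are non-negative, so the second one forces $b>Bp^{-\delta}\ge p^\delta/\theta$. By M\"obius inversion and the divisor bound, the number of $j$ coprime to $b$ with $0<2\pi j/b\le\theta/2$ is
\[
\frac{\theta\varphi(b)}{4\pi}+O\big(p^{\delta/2}\big)\gg\theta\varphi(b)\,.
\]
It follows that $\Av_b\log|\Gamma|\gg\theta^2K\ge p^{4\delta}$, which contradicts~\eqref{eq:contradiction}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Fix $\alpha\notin\mathfrak M(B,H)$ and let $z=e(-\alpha)$. If $\omega$ has order $b\le B$, then $|z-\omega|\ge4\|b\alpha\|/b>r_\omega$. Hence $V(z)=\log|P_B(z)|$. Apply Claim~\ref{claim:multiplier} with $N=\lceil12/\delta\rceil$. For some realization of $A$, the polynomial $\Psi=P_B^NA$ satisfies
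\[
|\Psi(z)|\ge1\,,\qquad\|\Psi\|_0\le p^3\,,\qquad\deg\Psi\le Kp^{-\delta/2}\,.
\]
By Claim~\ref{claim:annihilate}, $u$ is a linear combination of the sequences $k^i\omega^k$ with $i<\mu_\omega$. Therefore $\Psi(T)$ annihilates the product of $u$ with any polynomial of degree less than $N$.

Consider the sequence
\[
y(k)=\sum_j\Psi_j\,u(k+j)\,\psi\Big(\frac{k+j}K\Big)\,.
\]
It vanishes unless $0\le k\le K-\deg\Psi$, and in that range all the values $u(k+j)$ lie in $\{0,\pm1\}$. We may subtract from $\psi$ its Taylor polynomial of degree $N-1$ at $k/K$ without changing $y(k)$. Hence $y(k)\ll p^4\cdot p^{-N\delta/2}\le p^{-2}$. Finally,
\[
|S(\alpha)|\le|\Psi(z)S(\alpha)|=\Big|\sum_ky(k)\,e(k\alpha)\Big|\ll p^{-1}\,.\qedhere
\]
\end{proof}

\subsection{The major arcs}
We now show that no block of Legendre symbols of the relevant length can behave as in Lemma~\ref{lem:structure}.

\begin{lemma}\label{lem:major}
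Let $k_0\in\Z$, and define $S$ by~\eqref{eq:S} with $a(k)=\chi(k_0+k)$. If $B\ge1$ is an integer, $H\ge p^{3/8}$ and $BH\le K\le p^{5/8}$, then
\[
\int_{\mathfrak M(B,H)}|S(\alpha)|^2\dd\alpha\ll\frac{Kp^{3/8}\log^2p}H\,.
\]
\end{lemma}
\noindent
We will use Weil's bound and its standard consequence for incomplete sums.

\begin{fact}[{see~\cite[Chapters 11 and 12]{IK}}]\label{fact:weil}
Let $r\ge1$ and let $j_1,\dots,j_r$ be distinct modulo $p$. The sum of $\chi(y+j_1)\cdots\chi(y+j_r)$ over all $y$ modulo $p$ has modulus at most $r\sqrt p$. Its sum over any interval of at most $p$ integers is $O(r\sqrt p\log p)$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:major}]
Let $M=\lfloor p^{1/4}\rfloor$ and $D=\lfloor H/(10M)\rfloor$, so that $BD\le K/(10M)$. If $\|b\alpha\|\le1/H$ with $b\le B$, then each of the $D$ integers $c=b,2b,\dots,Db$ satisfies $\|c\alpha\|\le1/(10M)$, and hence $|\sum_{h=1}^Me(-hc\alpha)|\ge M/2$. By Parseval's identity,
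\[
\int_{\mathfrak M(B,H)}|S|^2\le\frac4{DM^2}\sum_{c=1}^{BD}\sum_{k=0}^K\Big|\sum_{h=1}^M\chi(k_0+k+hc)\,\psi\Big(\frac{k+hc}K\Big)\Big|^2\,.
\]
For $y$ modulo $p$, let $n(y)$ be the number of pairs $(c,k)$ in these ranges with $k_0+k\equiv cy$, and let
\[
Z(y)=\max_{M'\le M}\Big|\sum_{h=1}^{M'}\chi(y+h)\Big|\,.
\]
Factoring out $\chi(c)$, summing by parts and applying Cauchy--Schwarz, we get
\begin{equation}\label{eq:burgess}
\int_{\mathfrak M(B,H)}|S|^2\ll\frac1{DM^2}\Big(\sum_yn(y)^2\Big)^{1/2}\Big(\sum_yZ(y)^4\Big)^{1/2}\,.
\end{equation}

The first sum counts the solutions of $c'k-ck'\equiv(c-c')k_0\pmod p$. Since $|c'k-ck'|\le KBD<p/2$, the integer $c'k-ck'$ is determined by $c$ and $c'$. This leaves $O(K\gcd(c,c')/\max\{c,c'\})$ choices of $(k,k')$. Summing over $c$ and $c'$ gives
\[
\sum_yn(y)^2\ll KBD\log p\ll K^2M^{-1}\log p\,.
\]

For an interval $J\subset[1,M]$, Fact~\ref{fact:weil} gives
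\[
\sum_y\Big|\sum_{h\in J}\chi(y+h)\Big|^4\ll p|J|^2+\sqrt p\,|J|^4\,.
\]
Each $[1,M']$ is a disjoint union of $O(\log p)$ dyadic intervals. Applying H\"older's inequality and summing over all dyadic $J\subset[1,M]$, we obtain
\[
\sum_yZ(y)^4\ll(pM^2+\sqrt p\,M^4)\log^3p\ll p^{3/2}\log^3p\,.
\]
The lemma follows on inserting these bounds and $D\gg H/M$ into~\eqref{eq:burgess}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Suppose that $|F(u+iY)|\le pe^{-m}$ whenever $|u-x|\le Y/2$. The polynomial $f_p(z)/z$ equals $1$ at the origin, so Jensen's formula gives
\[
-2\pi Y\le\int_{x-p/2}^{x+p/2}\log|F(u+iY)|\dd u\le p\log p-mY\,.
\]
Hence $Y\le p^{5/8}$. By Lemma~\ref{lem:gap}, the sequence $a(k)=\chi(k_0+k)$, $0\le k\le K$, has gap $\theta$, where $K\asymp Y$ and $\theta\asymp m/Y$. The parameters of Lemma~\ref{lem:structure} satisfy
\[
B\asymp p^{2\delta}Y/m\le p^{1/4}\,,\qquad H\asymp mp^{-3\delta}=p^{3/8+2\delta}\,.
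\]
Thus Lemmas~\ref{lem:structure} and~\ref{lem:major} both apply, and give $\int_0^1|S|^2\ll1+Kp^{-2\delta}\log^2p$. But at most one $a(k)$ vanishes, so Parseval's identity gives $\int_0^1|S|^2\gg K$. This is a contradiction.
\end{proof}

\subsection{Counting roots}
The last ingredient is the classical bound of Jensen and Backlund, whose short proof we include.

\begin{claim}\label{claim:jensen}
Let $g\not\equiv0$ be entire, let $\mathcal D$ be a closed disk, and let $\frac12\mathcal D$ be the concentric disk of half the radius. Put $\Delta=\log\big(\max_{\mathcal D}|g|/\max_{\frac12\mathcal D}|g|\big)$. Then $g$ has $O(\Delta)$ zeros in $\frac12\mathcal D$, and $\arg g$ changes by $O(\Delta)$ along any zero-free segment in $\frac12\mathcal D$.
\end{claim}
\begin{proof}
We may assume that $\mathcal D$ is the unit disk and $\max_{\mathcal D}|g|=1$. Pick $z_0\in\frac12\mathcal D$ with $|g(z_0)|=e^{-\Delta}$. Let $\Pi$ be the Blaschke product formed from the zeros of $g$ in $\{|z|\le3/4\}$. Then $|g|\le|\Pi|$ on $\mathcal D$, and each factor of $\Pi$ has modulus at most $10/11$ at $z_0$. So there are $O(\Delta)$ factors, and the argument of each changes by at most $2\pi$ along a segment.

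The function $-\log|g/\Pi|$ is non-negative and harmonic in $\{|z|<3/4\}$, and it is at most $\Delta$ at $z_0$. By Harnack's inequality its gradient is $O(\Delta)$ on $\frac12\mathcal D$. The same then holds for its harmonic conjugate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decreasing $\alpha$ and $\beta$ by the same small amount, we may assume that $F$ has no zeros on the lines $\Re w=p\alpha$ and $\Re w=p\beta$. From~\eqref{eq:fekete}, the ratio $F(w)/e(w/p)$ is within $1/2$ of $1$ when $\Im w\ge p$. The same holds for $\chi(-1)F(w)/e((p-1)w/p)$ when $\Im w\le-p$. Hence $N_p(\alpha,\beta)$ is the number of zeros of $F$ in the rectangle $[p\alpha,p\beta]+i[-p,p]$. In the argument principle, the horizontal sides contribute $(p-2)(\beta-\alpha)+O(1)$.

By the symmetry in~\eqref{eq:F}, it remains to bound the change of $\arg F$ along $[x,x+ip]$ for $x\in\{p\alpha,p\beta\}$. For each $Y=2^{-j}p\ge m$ with $j\ge0$, apply Claim~\ref{claim:jensen} to the disk with center $x+iY$ and radius $Y$. Lemma~\ref{lem:lower} gives $\Delta\le m$, so the change along $[x+iY/2,x+iY]$ is $O(m)$.

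The remaining piece lies in $[x,x+im]$, and here we use the disk with center $x$ and radius $2m$. On this disk $|F|\le pe^{4\pi m}$, while $|F(k)|=\sqrt p$ for some integer $k$ with $|k-x|\le1$. So again $\Delta=O(m)$. The total change is $O(m\log p)$, which proves the theorem since $\eps$ is arbitrary.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}
\noindent
We give the space of entire functions the topology of locally uniform convergence. The series $X=\sum_{j\ne0}\xi_j/j$ converges almost surely, and
\begin{equation}\label{eq:Gabs}
G(z)=\frac{\sin\pi z}\pi\Big(\frac{\xi_0}z-X+\sum_{j\ne0}\frac{\xi_j\,z}{j(z-j)}\Big)\,.
\end{equation}
Thus $G$ is almost surely entire, with $|G(j)|=1$ for all $j\in\Z$. Its zero set is symmetric about $\R$, and its law is invariant under translation by $1$.

\subsection{Convergence of the \texorpdfstring{$k$}{k}-point measures}

\begin{lemma}\label{lem:convergence}
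The functions $G_p$ converge in distribution to $G$. Moreover, $\E\max_{|z|\le R}|G_p(z)|^2=O_R(1)$ for every $R\ge1$.
\end{lemma}
\begin{proof}
By~\eqref{eq:F} and Fourier inversion, $\chi(n)=\frac\tau p\sum_{j\bmod p}\chi(j)e(-nj/p)$. Insert this into~\eqref{eq:fekete}, including the vanishing terms $n=0$ and $n=p$ with weight $1/2$. Summing the geometric series gives
\begin{equation}\label{eq:interpolation}
G_p(z)=\frac{\sin\pi z}p\sum_{|j|<p/2}\chi(\ell+j)\cot\frac{\pi(z-j)}p\,.
\end{equation}
Fix $J\ge2R$. By Fact~\ref{fact:weil} and the method of moments, $(\chi(\ell+j))_{|j|\le J}$ converges in distribution to $(\xi_j)_{|j|\le J}$. So the part of~\eqref{eq:interpolation} with $|j|\le J$ converges in distribution to the corresponding part of~\eqref{eq:G}. It is also $O_{R,J}(1)$ on $\{|z|\le R\}$.

For $|z|\le R$ and $J<|j|<p/2$ we have
\[
\frac\pi p\cot\frac{\pi(z-j)}p=-c_j+O(R/j^2)\,,\qquad\text{where } c_j=\frac\pi p\cot\frac{\pi j}p\,.
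\]
Hence the remaining part of~\eqref{eq:interpolation} is $O_R(|X_{p,J}|+1/J)$ on $\{|z|\le R\}$, where $X_{p,J}=\sum_{J<|j|<p/2}c_j\chi(\ell+j)$. Since $|c_j|\le1/|j|$, Fact~\ref{fact:weil} gives
\[
\E X_{p,J}^2\ll\frac1J+\frac{\sqrt p\log^3p}{|I_p|}\le\frac1J+\frac1{\log p}\,.
\]
This proves the moment bound. In the same way, the maximum on $\{|z|\le R\}$ of the part of~\eqref{eq:G} with $|j|>J$ has second moment $O_R(1/J)$. Letting $p\to\infty$ and then $J\to\infty$ proves the convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Hurwitz's theorem, $\Sigma_\Phi$ is continuous at every $g\not\equiv0$. Lemma~\ref{lem:convergence} therefore gives $\Sigma_\Phi(G_p)\to\Sigma_\Phi(G)$ in distribution.

At least one of $|G_p(0)|$ and $|G_p(1)|$ equals $1$. By Claim~\ref{claim:jensen}, for $R\ge1$ the number of zeros of $G_p$ in $\{|z|\le R\}$ is $O(\log\max_{|z|\le2R}|G_p|)$. By Lemma~\ref{lem:convergence}, each moment of this number is bounded uniformly in $p$. So the variables $\Sigma_\Phi(G_p)$ are uniformly integrable, and their expectations converge.
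\end{proof}

\subsection{The radial law}
To deduce Corollary~\ref{cor:radial}, we need two properties of the limit.

\begin{claim}\label{claim:simple}
Almost surely, every zero of $G$ is simple.
\end{claim}
\begin{proof}
The zeros of $G$ are those of $g(z)=\sum_j\xi_j/(z-j)$. Let $g_j(z)=g(z)-2\xi_j/(z-j)$ be the result of flipping the $j$th sign. It has the same law as $g$. By dominated convergence, it suffices to show that for each $R$, almost surely $g_j$ has no multiple zero in $\{|z|\le R\}$ for all large $j$.

If this fails, then along a subsequence there are multiple zeros $z_j$ of $g_j$ which converge to a zero $z_*$ of $g$, of some order $r\ge2$. We have
\[
(1-z/j)\,g_j(z)=(1-z/j)\,g(z)+2\xi_j/j\,.
\]
The derivative of this function vanishes at $z_j$, vanishes to order $r-1$ at $z_*$, and converges to $g'$ near $z_*$. Hurwitz's theorem forces $z_j=z_*$ for large $j$ in the subsequence. This is impossible, since $g_j(z_*)=-2\xi_j/(z_*-j)\ne0$.
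\end{proof}

\begin{fact}[{Cartwright--Levinson, see~\cite[Lecture 17]{Levin}}]\label{fact:levinson}
Let $g$ be entire of exponential type, with $\int_\R\log^+|g(x)|\,(1+x^2)^{-1}\dd x<\infty$. Suppose that $\limsup_{y\to\infty}y^{-1}\log|g(\pm iy)|=\pi$ for both signs. Then $g$ has $(2+o(1))R$ zeros in $\{|z|\le R\}$ as $R\to\infty$.
\end{fact}

\begin{claim}\label{claim:mass}
We have $\nu(\R)\ge1$.
\end{claim}
\begin{proof}
Using $|\sin\pi z|/|z-j|\ll e^{\pi|\Im z|}/(1+|z-j|)$ in~\eqref{eq:Gabs}, we get
\[
|G(z)|\ll(1+|X|+|z|)\,e^{\pi|\Im z|}\,.
\]
On the other hand, by the central limit theorem,
\[
\sqrt y\ \Im\sum_j\frac{\xi_j}{iy-j}=-\sum_j\frac{y^{3/2}\,\xi_j}{y^2+j^2}
\]
converges to a non-degenerate Gaussian as $y\to\infty$. So $y^{-1}\log|G(\pm iy)|\to\pi$ in probability, and hence almost surely along a subsequence. Thus Fact~\ref{fact:levinson} applies to $G$ almost surely. By translation invariance, the expected number of zeros in $\{|z|\le R\}$ is at most $(2R+2)\nu(\R)$. The claim now follows from Fatou's lemma.
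\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:radial}]
Take $I_p=\{1,\dots,p\}$. Let $\Lambda(x)=\max\{1-|x|,0\}$, whose integer translates sum to $1$. For continuous and compactly supported $\phi:\R\to\R$, apply Theorem~\ref{thm:local} with $k=1$ and $\Phi(z)=\Lambda(\Re z)\phi(-\Im z)$. Since $\nu$ is symmetric, we obtain
\[
\frac1p\sum_{z\ne0\,:\,f_p(z)=0}\phi\Big(\frac p{2\pi}\log|z|\Big)\longrightarrow\int\phi\dd\nu\,.
\]
The measures on the left have mass $(p-2)/p$, so $\nu(\R)\le1$. By Claim~\ref{claim:mass}, $\nu$ is a probability measure, and the convergence is therefore weak.

Next, restrict the sum $\Sigma_\Phi$ to multiple zeros. By Claim~\ref{claim:simple} and Hurwitz's theorem, the restricted sum almost surely vanishes in a neighborhood of $G$. By uniform integrability, its expectation for $G_p$ tends to zero. So for every fixed $R$, only $o(p)$ multiple roots satisfy $p\,\big|\log|z|\big|\le R$. Together with the weak convergence, this shows that there are $o(p)$ multiple roots in total.

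Finally, \eqref{eq:interpolation} shows that $G_p$ is real on $\R$. Among entire functions which are real on $\R$, a simple real zero stays real under small perturbations. Hence, within this class, the sum of $\Lambda$ over the real zeros is almost surely continuous at $G$. By uniform integrability once more, the proportion of roots of $f_p$ on $\T$ tends to $\nu(\{0\})$. This identifies $\nu(\{0\})$ with $\kappa_0$.
\end{proof}

\end{document}
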